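# Magnetic catalysis to all orders in the flavour backreaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $SU(N_c)$ $\mathcal N=4$ SYM with $N_f$ massive dynamical flavours in a magnetic field $B$, using the smeared D3/D7 dual. Its free energy and condensate were known to second order in the loop-counting parameter $\epsilon=\lambda N_f/(8\pi^2N_c)$. We reduce the radial dynamics exactly and obtain results at all orders. At weak field the $B^2$ term of the condensate receives no correction at any $\epsilon$. The $B^4$ term of the free energy is an explicit integral, exact in $\epsilon$, and is always negative. At arbitrary field we derive a Callan–Symanzik equation with closed-form coefficients, which resums all logarithms of the cutoff. At fixed bare parameters the leading logarithms multiply the massless condensate by $(1+\epsilon_*L)^{-1/12}$, where $L$ is the logarithm of the cutoff in units of the magnetic scale. With the bare parameters held fixed, flavour loops therefore reduce this condensate.

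## 1. Introduction

Gauge/gravity duality [1] makes it possible to test at strong coupling mechanisms that were discovered in perturbative or model calculations. One of them is magnetic catalysis, the generation of a fermion mass and condensate by a magnetic field [2]. Its holographic description was given in [4] in terms of probe D7-branes [3], and so neglects internal quark loops.

Including the loops requires the backreaction of the flavour branes. This problem reduces to ordinary differential equations when the branes are smeared over the internal space [5–7]. A magnetic field was added to the smeared D3/D7 system in [8] for massless flavours, and in [10] at finite temperature.

The massive case was treated by Erdmenger, Filev and Zoakos [9], whose model we use. They constructed the background to first order in $\epsilon_*$, the value of $\epsilon$ at a cutoff $r_*$, and computed the free energy and condensate to second order. After rewriting the result in terms of the infrared coupling $\epsilon_q$, they found a correction growing as $\log r_*$ and interpreted it as an enhancement of the catalysis. Their expansion requires both $\epsilon_*$ and its product with this logarithm to be small.

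To our knowledge that calculation has not been taken to higher order. Results non-linear in $N_f$ exist for flavoured ABJM theory [11], including a Callan–Symanzik equation for the quark mass, but there the sea quarks do not feel the magnetic field. Probes in a D3/D7 sea without magnetic field were studied to first order in [8, 16], and [8] found that such a sea makes the catalysis less efficient.

In section 2 we bring the magnetized system to Hamilton–Jacobi form, in the spirit of [12]. Superpotentials for the smeared system without magnetic field are known [5, 13]. The new step is a choice of variables in which the magnetic field adds only one canonical pair to that system. We use it to construct the weak-field background at finite $\epsilon$.

In section 3 we calculate the free energy and the condensate. The weak-field results (3.3)–(3.5) are exact in $\epsilon$ and hold for any cutoff below the Landau pole. The $B^2$ term is one-loop exact, as holomorphy suggests [14]; the corresponding probe correlator is discussed in [15]. The $B^4$ term and the shift (3.7) of the constituent mass are not protected. At arbitrary field, equations (3.10)–(3.12) resum the cutoff logarithms to all orders. They also show that the logarithmic enhancement in [9] comes from rewriting a prefactor which does not depend on the coupling.

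## 2. Constructing the Background

### 2.1 Ansatz & effective action

The Einstein-frame ansatz of [9] is

$$
ds^2=h^{-1/2}\left[-dt^2+dx_1^2+b(dx_2^2+dx_3^2)\right]+h^{1/2}\left[b^2S^8F^2d\sigma^2+S^2ds^2_{CP^2}+F^2(d\tau+A_{CP^2})^2\right],
$$

with $B_2=H\,dx^2\wedge dx^3$, five-form charge $Q_c=4R^4$, and $F_1=Q_f\,p\,(d\tau+A_{CP^2})$. All functions depend on $\sigma$, which we take to increase outwards. For the fiducial embedding $\chi_q$ we write

$$
\theta=\chi_q/2,\qquad s=\sin\theta,\qquad c=\cos\theta,\qquad p=c^4 .
$$

The branes end at $s=1$. Below this point lies a cavity in which $p=0$.

The charges are $Q_c=16\pi g_sN_c\alpha'^2$ and $Q_f=g_sN_f/2\pi$, and the external field is $H_*=2\pi\alpha'B$. The potential $C_2$ is removed by the Legendre transformation of [9], which fixes $H_*$. Define

$$
U=bS^4,\quad V=\frac{F^2}{S^2},\quad Y=\frac{Q_c}{hS^4},\quad \epsilon=Q_fe^{\Phi},\quad K=\frac{e^{-\Phi}h}{b^2},\quad x=\sqrt K\,(H-H_*),\quad z=\sqrt K\,H,
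$$

$$
A=UY\sqrt{1+x^2},\qquad X=\epsilon\sqrt{1+z^2},\qquad T=4XUc^3 ,
$$

and let $(u,v,\beta,y)$ be the logarithms of $(U,V,b,UY)$. Then $K=Q_ce^{-\Phi-y-\beta}$. The transformed Lagrangian of [9], with the Euclidean sign, becomes

$$
\begin{aligned}
\mathcal L={}&-\tfrac54u'^2-u'v'+\tfrac14\beta'^2+\tfrac12y'^2+\tfrac12\Phi'^2+\tfrac12KH'^2-U^2(24V-4V^2)\\
&+\tfrac12A^2+\tfrac12X^2U^2p^2+T\sqrt{Vc^2+s^2}\,\sqrt{U^2V+\theta'^2}\,.
\end{aligned}\tag{2.1}
$$

As shown in [9], its Euler–Lagrange equations include the embedding equation. They are supplemented by the vanishing of the Hamiltonian.

### 2.2 An exact reduction of the equations of motion

The non-derivative dependence of (2.1) on $(\beta,y,\Phi,H)$, apart from the kinetic metric, is only through $A$ and $X$. We add a third function,

$$
k=\frac{k_0}{b\sqrt{1+x^2}\sqrt{1+z^2}},\qquad k_0=\tfrac12Q_cQ_fH_*^2 ,\tag{2.2}
$$

and show that the dynamics closes on these three.

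In an orthonormal frame of the kinetic metric the gradient is $\nabla=(\sqrt2\,\partial_\beta,\partial_y,\partial_\Phi,K^{-1/2}\partial_H)$. Put $x=\tan\alpha_1$ and $z=\tan\alpha_2$. Then

$$
\nabla\log A=\nabla y+\mathbf e_1,\qquad \nabla\log X=\nabla\Phi+\mathbf e_2,\qquad \nabla\log k=-\nabla\beta-\mathbf e_1-\mathbf e_2,
$$

$$
\mathbf e_i=\sin\alpha_i\left(-\tfrac1{\sqrt2}\sin\alpha_i,\,-\tfrac12\sin\alpha_i,\,-\tfrac12\sin\alpha_i,\,\cos\alpha_i\right).
$$

These vectors satisfy

$$
\mathbf e_i^2=-\nabla\beta\cdot\mathbf e_i=-2\nabla y\cdot\mathbf e_i=-2\nabla\Phi\cdot\mathbf e_i=\sin^2\alpha_i,
\qquad
(\mathbf e_1-\mathbf e_2)^2=\sin^2(\alpha_1-\alpha_2)=\frac{2k}{AX}\equiv n .
$$

The matrix of scalar products of the three gradients is therefore

$$
\begin{pmatrix}1&-n/2&n/2\\-n/2&1&n/2\\ n/2&n/2&2-n\end{pmatrix}.\tag{2.3}
$$

Its determinant $(2+n)(1-n)$ vanishes only at $xz=-1$. In all our solutions $xz$ is perturbatively small.

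We may thus use $\log A$, $\log X$, $\log k$ and any fourth independent function as coordinates. The matrix (2.3) and the potential do not depend on the fourth coordinate. Hence its momentum stays zero if it is zero initially, which is the case in the cavity (section 2.3).

Let $\Pi_U,\dots,\Pi_k$ be the momenta conjugate to the logarithms of $U,V,A,X,k$, and $\Pi_\theta$ the momentum conjugate to $\theta$. The Hamiltonian constraint is

$$
\begin{aligned}
0={}&\tfrac54\Pi_V^2-\Pi_U\Pi_V+\tfrac12\Pi_A^2+\tfrac12\Pi_X^2+\Pi_k^2-\frac{k}{AX}(\Pi_A-\Pi_k)(\Pi_X-\Pi_k)\\
&+U^2(24V-4V^2)-\tfrac12A^2-\tfrac12X^2U^2p^2-U\sqrt V\sqrt{T^2(Vc^2+s^2)-\Pi_\theta^2}\,.
\end{aligned}\tag{2.4}
$$

Next we shift the momenta by the gradient of a superpotential,

$$
\Pi_i=\partial_iW+w_i,\qquad W=A-U(6+4V)+XUp .\tag{2.5}
$$

In particular $\partial_\theta W=-Ts$. We also introduce $d\rho=U\,d\sigma$, with $\rho=0$ at the edge of the cavity, and denote $d/d\rho$ by a dot. Dividing (2.4) by $U$ gives the Hamiltonian $\mathcal H=\mathcal H_1+\mathcal H_2=0$ for the evolution in $\rho$, where

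$$
\mathcal H_1=4Vw_U+6(1-V)w_V+\frac AU w_A+\mathcal D-\frac{k}{XU}\,(XUp+w_X-w_k),\tag{2.6}
$$

$$
\begin{aligned}
\mathcal H_2={}&Xp\,(w_X-w_V)+\frac1U\left(\tfrac54w_V^2-w_Uw_V+\tfrac12w_A^2+\tfrac12w_X^2+w_k^2\right)\\
&+\frac{k}{AXU}(w_k-w_A)(XUp+w_X-w_k),
\end{aligned}\tag{2.7}
$$

and

$$
\mathcal D=TVc-\sqrt V\sqrt{T^2Vc^2+2Ts\,w_\theta-w_\theta^2}
=-\frac sc\,w_\theta+\frac{Vc^2+s^2}{2TVc^3}\,w_\theta^2+O(w_\theta^3).\tag{2.8}
$$

No approximation has been made in (2.6) and (2.7).

Under a common rescaling of $X$, $k$ and all $w_i$, which corresponds to rescaling $N_f$, $\mathcal H_j$ is homogeneous of degree $j$. Thus $\mathcal H_1$ describes the quenched theory, and $\mathcal H_2$ contains the whole backreaction. Indeed, $\mathcal H_1$ alone gives $V=1$, $U=A/4=r^4$ and $X=\epsilon_*\sqrt{1+r_m^4/r^4}$, with $\theta$ the probe embedding of [4]. Here

$$
r_m^4=e^{-\Phi_*}H_*^2R^4,\qquad\text{so that}\qquad k_0=2\epsilon_*r_m^4 .\tag{2.9}
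$$

### 2.3 The cavity & the boundary conditions

Inside the cavity $\theta$ is absent and $(U,V)$ decouple. As in [9], the other fields are those of the non-commutative background [17]. Up to constant factors,

$$
A=4\hat r^4,\quad x^2=\Theta^4\hat r^4,\quad b\propto e^{2\Phi}\propto\frac1{1+x^2},\quad H-H_*\propto\frac{\hat r^4}{1+x^2},\qquad \partial_\sigma=\hat r^5\partial_{\hat r}.
$$

Differentiation shows that the momenta of $(\beta,y,\Phi,H)$ are the derivatives of $A$. The fourth momentum therefore vanishes, and $w_A=w_X=w_k=0$ in the cavity.

Regularity at the horizon requires $V\to1$ and $w_U,w_V\to0$. Fields and momenta are continuous at $\rho=0$. The brane closes smoothly there when $c^2\propto\rho$, which implies $w_\theta=O(c^5)$.

At the cutoff $\rho_*$ we impose

$$
b=1,\quad H=H_*,\quad \epsilon=\epsilon_*,\quad S=r_*,\quad h=\frac{R^4}{r_*^4},\quad s=\frac m{r_*},\quad w_V=0 .\tag{2.10}
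$$

The condition on $s$ defines the bare mass $m$. The last condition lets the squashing adjust freely, whereas [9] sets $S$ and $F$ to their supersymmetric values. By appendix B the two prescriptions differ only by powers of $1/r_*$ and by finite factors $1+O(\epsilon_*)$ in $m$ and $r_*$.

### 2.4 The solution at weak magnetic field

For $k=0$ the constraint is solved by $w_i=0$. The resulting flow is the supersymmetric background of [6, 7]. Introduce

$$
P=-\log s-\tfrac34+s^2-\tfrac14s^4,\qquad \frac{dP}{d\theta}=-\frac{c^5}{s},
$$

which is positive for $s<1$, and set $P=0$ in the cavity. For $\rho\ge0$ the background is

$$
\begin{gathered}
s=e^{-\rho},\qquad \epsilon=\frac{\epsilon_q}{a},\qquad V=\frac ag,\qquad U=\frac{r_q^4\,g^{2/3}}{s^4},\qquad \dot h=-\frac{Q_c}{U},\\
a=1-\epsilon_qP,\qquad g=a+\tfrac16\epsilon_qc^6 .
\end{gathered}\tag{2.11}
$$

Conditions (2.10) fix its parameters uniquely. In particular $1/\epsilon_q=1/\epsilon_*+P_*$. The Landau pole is at $a=0$.

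Now try $w_i=\partial_i(kP)$, that is

$$
w_k=kP,\qquad w_\theta=-\frac{kc^5}{s},\qquad w_U=w_V=w_A=w_X=0 .\tag{2.12}
$$

The linear part of $\mathcal D$ equals $kp$ and cancels the term $-kp$ in (2.6). What remains is

$$
\mathcal H=k^2\mathcal E+O(k^3),\qquad
\mathcal E=\frac{p\,(Vc^2+s^2)}{8XUVs^2}+\frac{P}{XU}+\frac{P^2}{U}+\frac{pP}{A}.\tag{2.13}
$$

So $W+kP$ solves the Hamilton–Jacobi equation through order $B^2$, for every $\epsilon$. Its gradient flow, with $V=1$ in the cavity, satisfies all conditions of section 2.3.

The expansion in $B^2$ is unique. To see this, linearize Hamilton's equations about (2.11) without sources:

$$
\dot w_k=0,\quad \dot w_A=-Yw_A,\quad \dot w_U=Yw_A,\quad \dot w_V=6Vw_V-4Vw_U,\quad \dot w_X=\epsilon p\,(w_V-w_X).
$$

The infrared conditions give $w_k=w_A=w_U=0$. Then $w_V(\rho_*)=0$ gives $w_V=0$, and hence $w_X=0$. The last equation becomes $\dot w_\theta=w_\theta/c^2$, whose solution $c/s$ is excluded by smoothness. The perturbation thus lies in the family (2.11), and (2.10) removes it.

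To first order in $B$, the flow of the Kalb–Ramond field is $\dot H=Y(H-H_*)+\epsilon pH$. Since $\dot h=-Yh$ and $\dot\epsilon=\epsilon^2p$, it integrates to

$$
H=H_*\left[1-\frac{\epsilon}{h}\int_\rho^{\rho_*}p\,h\,d\rho'\right].\tag{2.14}
$$

The non-commutativity parameter of the cavity, at this order in $B$ and exactly in $\epsilon$, is then

$$
\Theta^{23}=e^{-\Phi}h\,(H_*-H)=Q_fH_*\int_0^{\rho_*}p\,h\,d\rho .
$$

For small $\epsilon$ and large $r_*$ this is $Q_fH_*R^4/(24m^4)$, which agrees with the weak-field limit of the integral in [9]. The flow equations for the other fields are given in appendix A.

### 2.5 Regime of validity

"Exact in $\epsilon$" refers throughout to the smeared supergravity action (2.1). That action requires $N_c\gg N_f\gg1$ and $\lambda\gg1$, and it allows $\epsilon$ of order one. The detailed conditions are given in [13].

We use two expansions. The first is in powers of $B^2$, at any $\epsilon_*$ and any cutoff below the Landau pole. The second is to all orders in $\epsilon_*$ at arbitrary $m/r_m$, with powers of $1/r_*$ dropped as in [9].

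## 3. Free Energy and Condensate

### 3.1 Holographic renormalization

At $B=0$ the on-shell action equals $W$ at the cutoff. We use the same local function as counterterm at all $B$. The Gibbs free energy density and the condensate are

$$
\mathcal G=\mathcal Nw,\qquad w=\int\mathcal L\,d\sigma-W\big|_*,\qquad \mathcal N=\frac{\pi^3}{2\kappa_{10}^2},\qquad \langle\bar\psi\psi\rangle=\frac{\partial\mathcal G}{\partial m}.\tag{3.1}
$$

This agrees with the subtraction in [9] up to mass-independent terms and powers of $1/r_*$. With $2\kappa_{10}^2=(2\pi)^7g_s^2\alpha'^4$ we have

$$
\mathcal Nk_0=\frac{N_fN_cB^2}{8\pi^2}.\tag{3.2}
$$

Let $q^i$ denote the six reduced coordinates. The Hamiltonian vanishes, and $W\to0$ at the horizon, so $w=\int w_i\,dq^i$. The $w_i(\rho_*)$ are the derivatives of $w$ with respect to the boundary values of the $q^i$.

### 3.2 Weak magnetic field

By section 2.4 the true momenta are $w_i=\partial_i(kP)+\delta w_i$ with $\delta w_i=O(k^2)$. Expand $\mathcal H(q,\partial(kP))$ about them, using $\mathcal H=0$ and $\partial\mathcal H/\partial w_i=\dot q^i$. This gives $\delta w_i\,\dot q^i=-k^2\mathcal E+O(k^3)$, and hence

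$$
w=k_*P_*-k_0^2\int_0^{\rho_*}\mathcal E\,d\rho+O(k_0^3).
$$

The integral is needed only on the background (2.11).

Let $M=e^{\Phi_q/2}r_q/(2\pi\alpha')$ be the physical quark mass at $B=0$, and $\lambda_q$ the 't Hooft coupling in the cavity. The natural expansion parameter is

$$
\zeta^2=\frac{k_0}{2\epsilon_qr_q^4}=\frac{\lambda_qB^2}{4\pi^2M^4}.
$$

Since $\dot P=p$ and $d(1/A)/d\rho=-1/U$, the last term of $\mathcal E$ can be integrated by parts:

$$
\int_0^{\rho_*}\frac{pP}{A}\,d\rho=\frac{P_*^2}{8r_*^4}+\int_0^{\rho_*}\frac{P^2}{2U}\,d\rho .
$$

We also have $k_*=k_0\left(1-\tfrac12\zeta^2a_*r_q^4/r_*^4+\dots\right)$. Collecting terms, we obtain

$$
\boxed{\;\mathcal G=\frac{N_fN_cB^2}{8\pi^2}\left[P_*-\zeta^2\,\mathcal K+O(B^4)\right]\;}\tag{3.3}
$$

with

$$
\mathcal K=\int_0^{\rho_*}\frac{d\rho}{g^{2/3}}\left[s^4P\,(2+\epsilon_qP)+\tfrac14s^2p\,(ac^2+gs^2)\right]+\frac{r_q^4}{4r_*^4}(1+a_*)P_* .\tag{3.4}
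$$

The first term of (3.3) depends only on $m/r_*$. Differentiating it gives

$$
m\langle\bar\psi\psi\rangle=-\frac{N_fN_cB^2}{8\pi^2}\left(1-\frac{m^2}{r_*^2}\right)^2+O(B^4).\tag{3.5}
$$

The leading condensate thus has **no flavour-loop correction at any coupling**. For $r_*\gg m$ it is that of $N_fN_c$ free hypermultiplets.

Below the Landau pole $a$ and $g$ are positive, so every term of (3.4) is positive. The $B^4$ term of the free energy is therefore **negative for every coupling and cutoff**.

If we expand in $\epsilon_q$ and drop powers of $m/r_*$, the integral extends to infinity term by term. Then $\mathcal K$ depends on $\epsilon_q$ alone, and appendix A gives

$$
\mathcal K=\tfrac1{16}\left(1-\tfrac{41}{1800}\epsilon_q+\dots\right).
$$

In this limit (2.11) implies $m\partial_m\epsilon_q=\epsilon_q^2$ and $\zeta^2\propto\epsilon_q^{-1/3}m^{-4}$ at fixed $\epsilon_*$ and $r_*$. Through order $B^4$, and to all orders in $\epsilon_q$, the condensate is then

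$$
\begin{aligned}
m\langle\bar\psi\psi\rangle&=-\frac{N_fN_cB^2}{8\pi^2}\left[1-\zeta^2\left(\Big(4+\frac{\epsilon_q}3\Big)\mathcal K-\epsilon_q^2\frac{d\mathcal K}{d\epsilon_q}\right)\right]\\
&=-\frac{N_fN_cB^2}{8\pi^2}\left[1-\frac{\zeta^2}{4}\left(1+\frac{109}{1800}\epsilon_q+\dots\right)\right].
\end{aligned}\tag{3.6}
$$

The same solution gives the constituent mass $M_q(B)$, defined as the energy of a string from the horizon to the edge of the cavity. Appendix A shows that, at order $B^2$ and to all orders in $\epsilon_q$,

$$
\begin{aligned}
\frac{M_q(B)-M}{M}&=\zeta^2\int_0^\infty\frac{d\rho}{g^{2/3}}\left[\tfrac12s^2(ac^2+gs^2)\left(1+\tfrac13\epsilon_qp\right)-\epsilon_qs^4P\left(1+\tfrac23a\right)\right]\\
&=\frac{\zeta^2}4\left(1-\frac{\epsilon_q}{30}+\dots\right).
\end{aligned}\tag{3.7}
$$

This relation involves only $M$, $\lambda_q$, $N_f/N_c$ and $B$, so it is independent of how the bare mass is normalized. The first effect of the sea quarks is a small reduction of the magnetic mass shift.

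### 3.3 Arbitrary magnetic field

We now fix $\tilde m=m/r_m$ and write $L=\log(r_*/r_m)$. We expand about a quenched embedding for which the bare mass has non-zero derivative with respect to the radius of the cavity. This holds along the stable branch used in [4, 9], including its massless point.

Appendix B shows that at each order in $\epsilon_*$, up to powers of $L$, the values at the cutoff obey

$$
w_U,\,w_X,\,w_k=O(1),\qquad w_\theta=O(r_*),\qquad w_A=O(r_*^{-4}),\qquad \frac1V=1+\frac{\epsilon_*}6+O(r_*^{-2}).\tag{3.8}
$$

Since $w_V=0$ there, the constraint $\mathcal H=0$ reduces to

$$
4Vw_U+\epsilon_*w_X-\theta w_\theta=k_0+O(r_*^{-2}).
$$

To the same accuracy, and with derivatives taken at fixed $k_0$,

$$
4w_U=(r_*\partial_{r_*}+m\partial_m)w,\qquad w_X=\epsilon_*\partial_{\epsilon_*}w,\qquad \theta w_\theta=m\partial_mw .
$$

Dividing by $V$, we arrive at

$$
\boxed{\;\left[r_*\partial_{r_*}+\epsilon_*^2\left(1+\frac{\epsilon_*}6\right)\partial_{\epsilon_*}-\frac{\epsilon_*}6\,m\,\partial_m\right]\mathcal G=\frac{N_fN_cB^2}{8\pi^2}\left(1+\frac{\epsilon_*}6\right)\;}\tag{3.9}
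$$

In our scheme the beta function, the anomalous dimension and the anomaly on the right have no further terms.

Integrating (3.9) order by order shows that each coefficient of $\mathcal G$ is a polynomial in $L$, up to powers of $1/r_*$. The constraint is homogeneous under a common rescaling of $U,A,k$ and the $w_i$. Hence $w/k_0$ depends only on $\tilde m$, $L$ and $\epsilon_*$. We collect the constant terms of its polynomials in a series

$$
2\,\mathcal I(\tilde m,\epsilon)=2\sum_{j\ge0}\epsilon^j\,\mathcal I_j(\tilde m).
$$

The function $\mathcal I_0$ is the quenched free energy. In the notation of [9], $\mathcal I_0'=-2\tilde c_0$.

To solve (3.9), put $f(\epsilon)=(1/\epsilon+1/6)^{1/6}$. Three quantities are constant along its characteristics:

$$
\log r_*+\frac1{\epsilon_*}-\log f(\epsilon_*),\qquad \frac{m}{f(\epsilon_*)},\qquad w+\frac{k_0}{\epsilon_*}.
$$

Follow a characteristic to the point $(r_H,\epsilon_H)$ at which $L=0$. By (2.9) this means $r_H^4=k_0/2\epsilon_H$. The dimensionless mass there is $Z\tilde m$, where

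$$
Z=\left(\frac{\epsilon_H}{\epsilon_*}\right)^{1/12}\left(\frac{6+\epsilon_H}{6+\epsilon_*}\right)^{1/6},\qquad
\frac1{\epsilon_H}=\frac1{\epsilon_*}+L+\log Z .\tag{3.10}
$$

With $C_j=-\mathcal I_j'/2$, the solution is

$$
\mathcal G=\frac{N_fN_cB^2}{8\pi^2}\Big[L+\log Z+2\,\mathcal I(Z\tilde m,\epsilon_H)\Big],\tag{3.11}
$$

$$
\boxed{\;\langle\bar\psi\psi\rangle=-\frac{N_fN_cB^2}{2\pi^2r_m}\,Z\Big[\tilde c_0(Z\tilde m)+\sum_{j\ge1}\epsilon_H^j\,C_j(Z\tilde m)\Big]\;}\tag{3.12}
$$

The functions $C_j$ do not depend on the cutoff. Every logarithm at every order is contained in $Z$ and $\epsilon_H$. Relative to the quenched result, all terms $\epsilon_*^nL^n$ are fixed by $\tilde c_0$ alone, and all terms $\epsilon_*^nL^{n-1}$ by $\tilde c_0$ and $C_1$.

For massless flavours at fixed bare parameters, the leading logarithms give

$$
\frac{\langle\bar\psi\psi\rangle}{\langle\bar\psi\psi\rangle_{\rm quenched}}=(1+\epsilon_*L)^{-1/12}=1-\frac{\epsilon_*L}{12}+\frac{13}{288}(\epsilon_*L)^2-\dots\tag{3.13}
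$$

The omitted terms are suppressed by $\epsilon_*$ at fixed $\epsilon_*L$, so this product need not be small.

The split (2.6)–(2.7) also gives a simple formula for the full second-order free energy, and hence for $C_1$. The action $\int(w_i\dot q^i-\mathcal H)\,d\rho$ is stationary, so

$$
\mathcal G^{(2)}=-\mathcal N\int_{-\infty}^{\rho_*}\mathcal H_2\,d\rho ,\tag{3.14}
$$

evaluated on the solution of $\mathcal H_1$.

This provides a check of (3.11). On that solution $w_A=0$ and $w_U=w_X$. For $r_m\ll r\ll r_*$ one has $w_V\to\frac23w_X$ and $4w_X\to k_0+m\partial_mw$. The integrand therefore tends to $\epsilon_*w_X/3$, and

$$
\mathcal G^{(2)}=-\frac{\epsilon_*L}{12}\left(\mathcal Nk_0+m\,\partial_m\mathcal G^{(1)}\right)+O(L^0),
$$

in agreement with the expansion of (3.11).

### 3.4 Comparison with the second-order calculation

In [9] the condensate is written as $-8\mathcal Nr_m^3(\epsilon_*\tilde c_0+\epsilon_*^2\tilde c_2)$, and $\tilde c_2$ is found numerically. Equation (3.12) gives

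$$
\tilde c_2=-\frac L{12}\,\frac{d(\tilde m\tilde c_0)}{d\tilde m}+O(L^0).\tag{3.15}
$$

The derivative equals $\tilde c_0(0)>0$ at $\tilde m=0$. By (3.6) it behaves as $1/(4\tilde m^5)$ at large $\tilde m$. This accounts for two observations of [9]: $\tilde c_2$ has the opposite sign to $\tilde c_0$, and it decays much faster.

The enhancement in [9] appears when $\epsilon_*$ is replaced by $\epsilon_q(1+\epsilon_qL+\dots)$ while $r_m$ is left unchanged. The replacement is correct, and it adds $L\tilde c_0$ to (3.15). However, $r_m$ contains the cutoff dilaton, and by (2.9) and (3.2) the product $\epsilon_*r_m^4$ is independent of the coupling. The new leading term, proportional to $\epsilon_qr_m^4$, describes a quenched theory with $N_f$ reduced by the factor $\epsilon_q/\epsilon_*$. The added logarithm restores the original $N_f$. At weak field it is just the first correction in the geometric series $\epsilon_*=\epsilon_q/(1-\epsilon_qP_*)$, and (3.5) shows that the condensate is unchanged.

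One can also compare with a quenched theory that has the same $N_f$ and the infrared coupling $\epsilon_H$. Since

$$
\frac{Z}{r_m}=\frac{f(\epsilon_H)}{f(\epsilon_*)}\,\frac1{r_H},
$$

the bare massless condensate is then larger by $(\epsilon_*/\epsilon_H)^{1/6}$ at leading logarithmic order. This factor is the renormalization of the operator $\bar\psi\psi$. At non-zero mass it cancels in $m\langle\bar\psi\psi\rangle$.

## 4. Summary & Conclusions

In section 2 we reduced the magnetized D3/D7 system exactly to the quenched Hamiltonian plus one term of higher degree in $N_f$. The function $W+kP$ solves its Hamilton–Jacobi equation through order $B^2$ at any coupling.

In section 3 we extended the second-order results of [9] to all orders. The $B^2$ condensate is not renormalized, and the $B^4$ free energy is given by (3.4) at finite $\epsilon$. At arbitrary field, (3.12) contains every cutoff logarithm. These logarithms describe the running of the coupling and of the mass. Once they are absorbed, finite effects of the sea quarks remain, such as the factor $1-\epsilon_q/30$ in the mass shift.

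We have not shown that either expansion converges, and we have not evaluated the $C_j$ in closed form at strong field. In particular the sign of $C_1(0)$ is not determined here; it can be extracted from (3.14) with the numerical probe profile. Stability against fluctuations outside the ansatz also remains to be studied.

## A. Weak magnetic field

### A.1 The constituent mass

Put $\omega=k_0/(\epsilon U)$ and $\delta=\omega(Vc^2+s^2)/(4Vs^2)$. Through order $B^2$, the gradient flow of $W+kP$ is

$$
\dot u=4V,\qquad \dot v=6(1-V)-\epsilon p\left(1+\tfrac12z^2\right),\qquad \dot\Phi=\epsilon p-\tfrac12Yx^2,
$$

$$
\dot y=Y-\tfrac12\epsilon pz^2,\qquad \dot\beta=-Yx^2-\epsilon pz^2-\frac{2k_0P}{U},\qquad \frac{\dot s}{s}=-1-\delta .
$$

The combinations $I_1=1/\epsilon+P$ and $I_2=U^{3/2}\epsilon Vs^6$ are constant at $B=0$. At order $B^2$ they obey

$$
\dot I_1=\frac{Yx^2}{2\epsilon}+p\,\delta,\qquad \frac{\dot I_2}{I_2}=-6\delta-\tfrac12\left(\epsilon pz^2+Yx^2\right).
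$$

By (2.10) and (3.8), their values at the cutoff do not depend on $B$, up to powers of $1/r_*$.

In the cavity $V=1$, $U\propto e^{4\rho}$, and $e^{2\Phi}/b$ is constant. Therefore

$$
2\pi\alpha'M_q=\int_{-\infty}^0e^{\Phi/2}F\,d\rho=\left.\left(e^{2\Phi}U/b\right)^{1/4}\right|_{\rho=0}\propto\left.I_2^{1/6}I_1^{-1/3}b^{-1/4}\right|_{\rho=0}.
$$

Integrating inwards from the cutoff gives

$$
\frac{M_q-M}{M}=\int d\rho\left[\delta\left(1+\tfrac13\epsilon_qp\right)-\tfrac16\left(\epsilon pz^2+(1-a)Yx^2\right)-\frac{k_0P}{2U}\right].
$$

The flow equation for $H$ implies $d(z^2)/d\rho=\epsilon pz^2+Yx^2-2\omega$. Together with $\dot a=-\epsilon pa$, this yields

$$
\epsilon pz^2+(1-a)Yx^2=\frac{d}{d\rho}\left[(1-a)z^2\right]+2(1-a)\,\omega .
$$

The total derivative contributes a power of $1/r_*$. Inserting $\omega=2\zeta^2as^4g^{-2/3}$ gives the first line of (3.7).

### A.2 Expansion coefficients

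Write $g=1-\epsilon_qQ$ with $Q=P-c^6/6$, and let $[\,\cdot\,]$ denote the integral over $0<\rho<\infty$. We have $\dot P=p$, $\dot Q=6(P-Q)$ and $P(0)=Q(0)=0$. Integration by parts gives

$$
[s^{2j}P]=\frac1{2j^2(j+1)(j+2)},\qquad [s^{2j}Q]=\frac{3}{j+3}\,[s^{2j}P].
$$

From these,

$$
[s^2pQ]=\tfrac{37}{720},\qquad [s^4pQ]=\tfrac{79}{20160},\qquad [s^2c^6P]=\tfrac{19}{320},
$$

$$
[s^4P^2]=\tfrac12[s^4pP]=\tfrac{17}{5760},\qquad [s^4PQ]=\tfrac1{10}\left([s^4pQ]+6[s^4P^2]\right)=\tfrac{109}{50400}.
$$

At $\epsilon_q=0$, equation (3.4) gives $\mathcal K=\frac1{48}+\frac1{24}=\frac1{16}$. The coefficient of $\epsilon_q$ is

$$
[s^4P^2]+\tfrac43[s^4PQ]+\tfrac14\left(\tfrac23[s^2pQ]-[s^2c^6P]-[s^4pQ]\right)=-\tfrac{41}{28800}.
$$

The integral in (3.7) equals $\frac14$ at $\epsilon_q=0$. Its coefficient of $\epsilon_q$ is

$$
\tfrac12\left[s^2\left(\tfrac23Q-c^2P-s^2Q\right)\right]+\tfrac16[s^2p]-\tfrac53[s^4P]=-\tfrac3{160}+\tfrac1{36}-\tfrac5{288}=-\tfrac1{120}.
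$$

## B. Behaviour near the cutoff

Let $r\propto e^\rho$, in units of $r_m$. In this appendix $O(r^j)$ allows powers of $\log r_*$ and is understood at each order in $\epsilon_*$. We show that for $1\lesssim r\le r_*$,

$$
\begin{gathered}
U,\,A=O(r^4),\qquad \theta=O(r^{-1}),\qquad w_\theta=O(r),\qquad w_A=O(r^{-4}),\\
V,\,X,\,k,\,w_U,\,w_V,\,w_X,\,w_k=O(1).
\end{gathered}\tag{B.1}
$$

For fields of this size, Hamilton's equations from (2.6)–(2.8) take the form

$$
\begin{aligned}
\dot u&=4V+O(r^{-4}), & \dot w_U&=O(r^{-2}),\\
\dot v&=6(1-V)-X+O(r^{-2}), & \dot w_V&=6Vw_V-4Vw_U+O(r^{-4}),\\
\dot A/A&=A/U+O(r^{-4}), & \dot w_A&=-(A/U)\,w_A+O(r^{-4}),\\
\dot X&=X^2+O(r^{-2}), & \dot w_X&=X(w_V-w_X)+O(r^{-2}),\\
\dot k&=O(r^{-4}), & \dot w_k&=k+O(r^{-2}),\\
\dot\theta&=-\theta+O(r^{-3}), & \dot w_\theta&=w_\theta+O(r^{-1}).
\end{aligned}\tag{B.2}
$$

The quenched solution satisfies (B.1), and we proceed by induction on the order. Each new coefficient obeys the linearized equations of $\mathcal H_1$, with sources built from lower orders. By (B.2), each source is no larger than the bound claimed for the corresponding variable.

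The linearized system can be solved in four successive steps:

1. Integrate $V$ and $U$ outwards from the regular cavity solution. The homogeneous solutions are $\delta V\sim r^{-6}$ and $\delta u\sim1$.
2. Solve for $X,k,\theta,w_\theta$. This is the linearized probe problem, and its homogeneous solutions respect (B.1). The boundary values fix its constants because of the non-degeneracy assumed in section 3.3.
3. Integrate $w_A,w_k,w_X,w_U$ outwards. The homogeneous solutions are $O(r^{-4})$ for $w_A$ and $O(1)$ for the others.
4. Integrate $A/U$ and $w_V$ inwards. Their homogeneous solutions $r^4$ and $r^6$ are the only ones that grow faster than (B.1) allows. Both variables are fixed at the cutoff by (2.10), so these solutions enter as $(r/r_*)^4$ and $(r/r_*)^6$.

Each integration adds at most a logarithm, which completes the induction. Derivatives with respect to $\tilde m$ obey the same linear system and the same bounds.

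Finally, let $\Gamma=1/V-1-X/6$. Equations (B.2) give

$$
\dot\Gamma=-(6-X)\,\Gamma+O(r^{-2}),
$$

so $\Gamma=O(r^{-2})$ at each order. Since $X_*=\epsilon_*+O(r_*^{-4})$, this establishes (3.8).

These estimates also control the choice of boundary conditions. A finite relative change of $h$ at the cutoff changes $w$ by $O(r_*^{-4})$, because $w_A$ and the induced changes of $X_*$ and $k_*$ are of that size. If we keep the $\theta$-dependence and use $1/V-1-Xc^6/6$ in place of $\Gamma$, the source above becomes $O(r^{-4})$. Thus $V_*$ differs from its supersymmetric value by $O(r_*^{-4})$. The function $w$ is stationary in $V_*$, with second derivative $O(r_*^4)$, so imposing the supersymmetric value instead changes $w$ by $O(r_*^{-4})$.

## References

[1] J. M. Maldacena, *The large N limit of superconformal field theories and supergravity*, hep-th/9711200.

[2] V. P. Gusynin, V. A. Miransky and I. A. Shovkovy, *Dimensional reduction and catalysis of dynamical symmetry breaking by a magnetic field*, hep-ph/9509320.

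[3] A. Karch and E. Katz, *Adding flavor to AdS/CFT*, hep-th/0205236.

[4] V. G. Filev, C. V. Johnson, R. C. Rashkov and K. S. Viswanathan, *Flavoured large N gauge theory in an external magnetic field*, hep-th/0701001.

[5] F. Benini, F. Canoura, S. Cremonesi, C. Núñez and A. V. Ramallo, *Unquenched flavors in the Klebanov–Witten model*, hep-th/0612118.

[6] F. Bigazzi, A. L. Cotrone and A. Paredes, *Klebanov–Witten theory with massive dynamical flavors*, arXiv:0807.0298.

[7] F. Bigazzi, A. L. Cotrone, J. Mas, A. Paredes, A. V. Ramallo and J. Tarrío, *D3-D7 quark-gluon plasmas*, arXiv:0909.2865.

[8] V. Filev and D. Zoakos, *Towards unquenched holographic magnetic catalysis*, arXiv:1106.1330.

[9] J. Erdmenger, V. Filev and D. Zoakos, *Magnetic catalysis with massive dynamical flavours*, JHEP 08 (2012) 004, arXiv:1112.4807.

[10] M. Ammon, V. Filev, J. Tarrío and D. Zoakos, *D3/D7 quark-gluon plasma with magnetically induced anisotropy*, arXiv:1207.1047.

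[11] N. Jokela, A. V. Ramallo and D. Zoakos, *Magnetic catalysis in flavored ABJM*, arXiv:1311.6265.

[12] J. de Boer, E. Verlinde and H. Verlinde, *On the holographic renormalization group*, hep-th/9912012.

[13] A. F. Faedo, D. Mateos, C. Pantelidou and J. Tarrío, *Holography with a Landau pole*, arXiv:1611.05808.

[14] M. A. Shifman and A. I. Vainshtein, Nucl. Phys. B277 (1986) 456; N. Arkani-Hamed and H. Murayama, *Holomorphy, rescaling anomalies and exact beta functions in supersymmetric gauge theories*, hep-th/9707133.

[15] M. Iwanaga, A. Karch and T. Sakai, *Supersymmetric Adler functions and holography*, arXiv:1608.02814.

[16] A. Magaña, J. Mas, L. Mazzanti and J. Tarrío, *Probes on D3-D7 quark-gluon plasmas*, arXiv:1205.6176.

[17] A. Hashimoto and N. Itzhaki, *Non-commutative Yang–Mills and the AdS/CFT correspondence*, hep-th/9907166; J. M. Maldacena and J. G. Russo, *Large N limit of non-commutative gauge theories*, hep-th/9908134.
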